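\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Strings of Quasipolynomial Length\\ with the Same Gapped $k$-Deck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gapped $k$-deck problem asks for the least length $G_s(k)$ at which two distinct binary strings have the same subsequences of length at most $k$, counted with multiplicity, when the selected positions must be at least $s$ apart. For the classical case $s=1$, a quasipolynomial upper bound has been known since 2003. For $s\ge 2$, the known upper bounds are exponential in $k$. We show that $G_s(k)\le s\exp(O(\log^2k))$, by means of an exact reduction from classical decks to gapped decks. We also determine $G_s(k)$ exactly when $s$ is at least a constant times $k^2\log k$.
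\end{abstract}

\section{Introduction}\label{section:introduction}
The $k$-deck problem asks whether a string $\bx\in\{0,1\}^n$ can be recovered from the multiset of its subsequences of length at most $k$. In its gapped version, a subsequence is observed only if consecutive selected positions are at least $s$ apart. The question is how short two distinct strings can be if they produce the same observations.

The classical problem was posed by Kalashnik \cite{Kalashnik}. Let $S(k)$ be the least length of two distinct binary strings with the same $k$-deck. The Morse--Thue strings give $S(k)\le 2^k$ \cite{Manvel}. Dud\'ik and Schulman \cite{DS} replaced this exponential bound by the quasipolynomial bound $\exp(O(\log^2k))$. In the other direction, Krasikov and Roditty \cite{KR} proved $S(k)=\Omega(k^2)$ by relating decks to power sums. A recent account of the problem is given in \cite{Angal}.

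The gapped problem was introduced by Golm, Nahvi, Gabrys and Milenkovic \cite{Golm}, with a motivation from nanopore readouts. For $\bw\in\{0,1\}^\ell$, let $N_s(\bw,\bx)$ be the number of tuples $i_1<\dots<i_\ell$ with $i_{j+1}-i_j\ge s$ and $x_{i_j}=w_j$ for all $j$. The \emph{$s$-gapped $k$-deck} of $\bx$ is the list of the numbers $N_s(\bw,\bx)$ with $\ell\le k$. We write $\bx\sim_{s,k}\by$ if two strings have the same list. Let $G_s(k)$ be the least $n\ge s(k-1)+1$ for which $\bx\sim_{s,k}\by$ holds for some distinct $\bx,\by\in\{0,1\}^n$. The restriction on $n$ excludes strings that are too short to contain a gapped subsequence of length $k$.

The classical constructions do not apply directly when $s\ge2$. They concatenate equivalent blocks, and concatenation does not preserve gapped equivalence, because the gap constraint links the end of one block to the start of the next. The work \cite{Golm} padded the Morse--Thue construction with zeros and obtained $G_2(k)=O(2^k)$. Using the approach of \cite{DS}, it lowered this bound to $1.26^k$ times a polynomial in $k$. To our knowledge, no subexponential bound has been given.

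We show that the gap constraint increases the length by a factor of at most $O(sk)$. For an integer $m\ge1$ and $\bx\in\{0,1\}^n$, define
\[
\phi_m(\bx)=0^m\,x_1\,0^m\,x_2\,0^m\cdots x_n\,0^m .
\]
\begin{theorem}\label{theorem:main}
Let $s\ge2$, $k\ge1$ and $m\ge(s-1)(k+1)$. For all $\bx,\by\in\{0,1\}^n$,
\[
\phi_m(\bx)\sim_{s,k}\phi_m(\by)\quad\Longleftrightarrow\quad\bx\sim_{1,k}\by .
\]
Consequently,
\[
G_s(k)\le s(k+1)(S(k)+1)\le s\cdot3^{(3/2+o(1))(\log_3k)^2},
\]
where the $o(1)$ term tends to $0$ as $k\to\infty$ and does not depend on $s$.
\end{theorem}
\begin{remark}
A padding length that works for $s$ also works for every smaller gap. Hence one pair of strings has the same $s'$-gapped $k$-deck for all $2\le s'\le s$ simultaneously.
\end{remark}
For large gaps the value of $G_s(k)$ can be found exactly.
\begin{theorem}\label{theorem:large}
Let $k\ge2$ and $s\ge2$.
\begin{enumerate}
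\item[(a)] If $s\ge2\lceil6k^2\log_2k\rceil$, then for every $n\ge s$ there are distinct $\bx,\by\in\{0,1\}^n$ with $\bx\sim_{s,k}\by$. In particular, $G_s(k)=s(k-1)+1$.
\item[(b)] If $s\le(k-1)/2$, then $G_s(k)>sk$.
\end{enumerate}
\end{theorem}
\begin{remark}\label{remark:complete}
A string of length at most $sk$ has no $s$-gapped subsequence longer than $k$. So Theorem \ref{theorem:large} also describes the multiset of $s$-gapped subsequences of \emph{all} lengths. This multiset fails to determine some strings of length $n$ when $s\le n\le c\,s^{3/2}/\sqrt{\log s}$, where $c>0$ is a constant and $s$ is large. It determines every string of length $n>2s^2$.
\end{remark}
Padding with zeros is already used in \cite{Golm}, where it is built into a particular recursion. Here we pad only once, and the padding works for every pair of strings. The reason is that the transfer matrix of a long run of zeros has rank one, up to terms of degree greater than $k$. The generating series of a padded string therefore splits into one factor per symbol, as it does in the classical problem. Theorem \ref{theorem:large} uses the link between subsequence counts and power sums from \cite{KR}. In the gapped setting, a short window contributes at most one symbol to each subsequence. This makes equality of power sums sufficient for equality of decks, while in the classical setting it is only necessary.

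Section \ref{section:lemmas} sets up the generating series and states the lemmas. Sections \ref{section:main} and \ref{section:large} prove Theorems \ref{theorem:main} and \ref{theorem:large}. The rank-one lemma is proved in Section \ref{section:rankone}, and Section \ref{section:conclusion} discusses what remains open.

\section{Proof Techniques and Lemmas}\label{section:lemmas}
Fix $k$. Let $\cA$ be the algebra of polynomials with rational coefficients in two noncommuting variables $X_0$ and $X_1$, in which all monomials of degree greater than $k$ are set to zero. An element of $\cA$ with constant term $1$ is invertible. For $\bw\in\{0,1\}^\ell$, write $X_\bw=X_{w_1}\cdots X_{w_\ell}$, and define
\[
F_s(\bx)=\sum_{|\bw|\le k}N_s(\bw,\bx)X_\bw\in\cA ,
\]
where the empty string contributes $1$. Then $\bx\sim_{s,k}\by$ if and only if $F_s(\bx)=F_s(\by)$. For $s=1$ this series is the Magnus expansion \cite[Ch.~6]{Lothaire},
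\begin{equation}\label{equation:magnus}
F_1(\bx)=(1+X_{x_1})(1+X_{x_2})\cdots(1+X_{x_n}).
\end{equation}

For $s\ge2$, the product \eqref{equation:magnus} is replaced by a product of matrices. Let $M(X)$ be the $s\times s$ matrix with entries
\[
M_{1,1}=1,\qquad M_{j,j+1}=1\ \ (1\le j<s),\qquad M_{s,1}=X,
\]
and with all other entries zero. Let $\one$ be the all-ones row vector of length $s$, and let $e_1=(1,0,\dots,0)^T$.
\begin{lemma}\label{lemma:transfer}
For $s\ge2$ and $\bx\in\{0,1\}^n$,
\[
F_s(\bx)=\one\,M(X_{x_1})M(X_{x_2})\cdots M(X_{x_n})\,e_1 .
\]
\end{lemma}
\begin{proof}
Put $f_t=F_s(x_1\cdots x_t)$ for $t\ge1$, and $f_t=1$ for $t\le0$. A gapped subsequence of $x_1\cdots x_t$ either avoids position $t$, or consists of a gapped subsequence of the first $t-s$ symbols followed by $x_t$. Therefore
\[
f_t=f_{t-1}+f_{t-s}X_{x_t}.
\]
The row vectors $v_t=(f_t,f_{t-1},\dots,f_{t-s+1})$ thus satisfy $v_0=\one$ and $v_t=v_{t-1}M(X_{x_t})$. Finally, $f_n=v_ne_1$.
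\end{proof}

A run of $m$ zeros contributes the factor $M(X_0)^m$. Its entries involve only one variable, so it can be studied over the commutative ring $\cR=\mathbb{Z}[X]/(X^{k+1})$. The next lemma is the main step, and it is proved in Section \ref{section:rankone}.
\begin{lemma}\label{lemma:rankone}
Let $s\ge2$, $k\ge1$ and $m\ge(s-1)(k+1)$. There are a column vector $c$ and a row vector $\rho$, both with $s$ entries in $\cR$, such that
\begin{enumerate}
\item[(a)] $M(X)^m=c\rho$;
\item[(b)] $c\equiv e_1$ and $\rho\equiv\one$ modulo $X$;
\item[(c)] $\rho M(X)c\equiv1+(m+1)X$ modulo $X^2$.
\end{enumerate}
\end{lemma}
The numerical bound in Theorem \ref{theorem:main} then comes from the classical construction.
\begin{proposition}\label{proposition:DS}\cite{DS}
$S(k)\le3^{(3/2+o(1))(\log_3k)^2}$ as $k\to\infty$.
\end{proposition}

Theorem \ref{theorem:large} needs two further facts. For integers $j,d\ge0$, let $P_j(d)$ be the number of tuples $0=d_0<d_1<\dots<d_j\le d$ with $d_{i+1}-d_i\ge s$ for all $i$. In a string of length $n$, exactly $P_j(n-t)$ gapped tuples of $j+1$ positions start at position $t$. Hence
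\begin{equation}\label{equation:first}
\sum_{\bw\in\{0,1\}^j}N_s(1\bw,\bx)=\sum_{t=1}^nx_tP_j(n-t).
\end{equation}
\begin{lemma}\label{lemma:spline}
We have
\[
P_j(d)=\begin{cases}\dbinom{d-j(s-1)}{j},&d\ge js,\\[2mm]0,&d<js.\end{cases}
\]
In particular, on each block $\{as,as+1,\dots,as+s-1\}$ with $a\ge0$, the function $P_j$ agrees with a polynomial of degree at most $j$.
\end{lemma}
\begin{proof}
The substitution $d'_i=d_i-i(s-1)$ maps the tuples bijectively onto the $j$-element subsets of $\{1,\dots,d-j(s-1)\}$. This gives the formula. The condition $d\ge js$ either holds throughout a block or fails throughout it.
\end{proof}
The last lemma is the standard pigeonhole construction of solutions to the Prouhet--Tarry--Escott problem. It goes back to Bloch and P\'olya \cite{BP}; see also \cite{BEK}. We include the proof to fix the constant.
\begin{lemma}\label{lemma:pte}
Let $k\ge2$ and $L=\lceil6k^2\log_2k\rceil$. There are distinct $\bu,\bv\in\{0,1\}^L$ such that
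\[
\sum_{i=1}^Lu_iQ(i)=\sum_{i=1}^Lv_iQ(i)
\]
for every polynomial $Q$ of degree less than $k$.
\end{lemma}
\begin{proof}
For $0\le j<k$, the sum $\sum_iu_ii^j$ is an integer between $0$ and $L^{j+1}$. So the vector of these $k$ sums takes at most $(L+1)^{k(k+1)/2}\le(L+1)^{k^2}$ values. Since $L+1\le6k^3+2<k^6$, this number is less than $k^{6k^2}\le2^L$. Two distinct strings therefore have the same vector, and the claim follows by linearity.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:main}
Take $c$ and $\rho$ from Lemma \ref{lemma:rankone}, and regard their entries as elements of $\cA$ by substituting $X_0$ for $X$. Then $M(X_0)^m=c\rho$. Define the following elements of $\cA$:
\[
U=\one c,\qquad V=\rho e_1,\qquad B_a=\rho M(X_a)c\quad(a=0,1).
\]
By Lemma \ref{lemma:transfer} and the associativity of matrix multiplication,
\begin{align}
F_s(\phi_m(\bx))&=\one\,(c\rho)\,M(X_{x_1})\,(c\rho)\cdots M(X_{x_n})\,(c\rho)\,e_1\nonumber\\
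&=U\,B_{x_1}B_{x_2}\cdots B_{x_n}\,V.\label{equation:factor}
\end{align}
By Lemma \ref{lemma:rankone}(b), both $U$ and $V$ have constant term $1$, so they are invertible.

We next compute $B_0$ and $B_1$ up to degree one. The matrices $M(X_1)$ and $M(X_0)$ differ only in the entry $(s,1)$, so
\[
B_1-B_0=\rho_s(X_1-X_0)c_1 .
\]
Both $\rho_s$ and $c_1$ have constant term $1$. Together with Lemma \ref{lemma:rankone}(c), this gives
\begin{equation}\label{equation:linear}
B_0\equiv1+(m+1)X_0,\qquad B_1\equiv1+mX_0+X_1
\end{equation}
modulo terms of degree at least two.

The elements $B_0-1$ and $B_1-1$ have no constant term. Hence the substitution $X_a\mapsto B_a-1$ defines an algebra homomorphism $\theta:\cA\to\cA$. By \eqref{equation:magnus} and \eqref{equation:factor},
\begin{equation}\label{equation:identity}
F_s(\phi_m(\bx))=U\,\theta\big(F_1(\bx)\big)\,V .
\end{equation}

We claim that $\theta$ is injective. Let $H\in\cA$ be nonzero, and let $H_d$ be its nonzero homogeneous part of least degree $d$. By \eqref{equation:linear}, the part of degree $d$ in $\theta(H)$ is obtained from $H_d$ by the linear substitution
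\[
X_0\mapsto(m+1)X_0,\qquad X_1\mapsto mX_0+X_1 .
\]
This substitution is invertible over $\mathbb{Q}$, so $\theta(H)\ne0$.

The elements $U,V$ and the map $\theta$ do not depend on $\bx$. Therefore \eqref{equation:identity} shows that $F_s(\phi_m(\bx))=F_s(\phi_m(\by))$ if and only if $F_1(\bx)=F_1(\by)$. This is the first assertion.

For the second, take $m=(s-1)(k+1)$ and distinct strings $\bx\sim_{1,k}\by$ of length $S(k)$. The strings $\phi_m(\bx)$ and $\phi_m(\by)$ are distinct, have the same $s$-gapped $k$-deck, and have length $(m+1)S(k)+m$. This length is at least $2m+1\ge s(k+1)+1$, so it is admissible in the definition of $G_s(k)$. Since $m+1\le s(k+1)$, we obtain
\[
G_s(k)\le s(k+1)(S(k)+1).
\]
Proposition \ref{proposition:DS} completes the proof, as the factor $k+1$ is absorbed by the $o(1)$ term.

\section{Proof of Theorem \ref{theorem:large}}\label{section:large}
We first prove (a). Let $L$, $\bu$ and $\bv$ be as in Lemma \ref{lemma:pte}, so that $s\ge2L$. As $t$ runs over $\{1,\dots,s\}$, the number $n-t$ runs over $s$ consecutive nonnegative integers. These meet at most two of the blocks in Lemma \ref{lemma:spline}. Hence there is an interval
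\[
I=\{b+1,\dots,b+L\}\subseteq\{1,\dots,s\}
\]
on which $n-t$ stays in one block. On $I$, each function $t\mapsto P_j(n-t)$ agrees with a polynomial of degree at most $j$. Put
\[
\bx=0^b\,\bu\,0^{n-b-L},\qquad\by=0^b\,\bv\,0^{n-b-L}.
\]

All ones of $\bx$ and $\by$ lie among the first $s$ positions, and only the first symbol of a gapped subsequence can come from there. So for $0\le j<k$, the only strings of length $j+1$ that can occur as gapped subsequences are $10^j$ and $0^{j+1}$. By \eqref{equation:first} and Lemma \ref{lemma:pte},
\begin{align*}
N_s(10^j,\bx)&=\sum_{i=1}^Lu_iP_j(n-b-i)\\
&=\sum_{i=1}^Lv_iP_j(n-b-i)=N_s(10^j,\by).
\end{align*}
The total number of gapped subsequences of length $j+1$ depends only on $n$, $s$ and $j$, so the counts of $0^{j+1}$ agree as well. Thus $\bx\sim_{s,k}\by$. Taking $n=s(k-1)+1$ gives $G_s(k)=s(k-1)+1$.

We now prove (b). Let $s(k-1)+1\le n\le sk$, and let $\bx,\by\in\{0,1\}^n$ be distinct. Let $t_0$ be the first position at which they differ. Reversing both strings preserves the relation $\sim_{s,k}$, so we may assume that $t_0\le(n+1)/2$. Put $j=\lfloor(n-t_0)/s\rfloor$. Then
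\[
n-t_0\ge\frac{n-1}{2}\ge\frac{s(k-1)}{2}\ge s^2
\]
and $n-t_0<sk$. Hence $s\le j\le k-1$.

By Lemma \ref{lemma:spline}, $P_j(n-t_0)>0$. Suppose that $t\ge t_0$ and $P_j(n-t-1)\ne0$. Then $d=n-t-js$ satisfies $1\le d\le s-1$, and
\[
\frac{P_j(n-t-1)}{P_j(n-t)}=\frac{\binom{j+d-1}{j}}{\binom{j+d}{j}}=\frac{d}{j+d}<\frac12 .
\]
It follows that
\[
P_j(n-t_0)>\sum_{t_0<t\le n}P_j(n-t),
\]
and so $\sum_t(x_t-y_t)P_j(n-t)\ne0$. By \eqref{equation:first}, some string of length $j+1\le k$ has different gapped counts in $\bx$ and $\by$. No admissible length $n\le sk$ therefore has an equivalent pair, which proves $G_s(k)>sk$.

\section{Proof of Lemma \ref{lemma:rankone}}\label{section:rankone}
Write $M=M(X)$. We find an eigenvalue of $M$ that is congruent to $1$ modulo $X$, and we show that the rest of $M$ is nilpotent.

Every element of $1+X\cR$ is invertible. Consider the map $\beta\mapsto1+X\beta^{1-s}$ on this set. If two elements are congruent modulo $X^i$, then their images are congruent modulo $X^{i+1}$. Since $X^{k+1}=0$, iterating the map reaches a fixed point $\alpha$. It satisfies
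\begin{equation}\label{equation:alpha}
\alpha^{s-1}(\alpha-1)=X,\qquad\alpha\equiv1+X\pmod{X^2}.
\end{equation}
Define
\begin{align*}
r&=(1,\alpha^{-1},\dots,\alpha^{1-s}),\\
c&=\big(1,\ \alpha-1,\ \alpha(\alpha-1),\ \dots,\ \alpha^{s-2}(\alpha-1)\big)^T .
\end{align*}
The first entry of $rM$ is $1+\alpha^{1-s}X=\alpha$, and its entry $j+1$ is $r_j=\alpha r_{j+1}$ for $1\le j<s$. The first entry of $Mc$ is $c_1+c_2=\alpha$. Its entry $j$ is $c_{j+1}=\alpha c_j$ for $1<j<s$, and its last entry is $X=\alpha c_s$ by \eqref{equation:alpha}. Hence
\[
rM=\alpha r,\qquad Mc=\alpha c .
\]

Modulo $X$ we have $r\equiv\one$ and $c\equiv e_1$. In particular, $\gamma=rc$ is congruent to $1$ and is invertible. The matrix $\Pi=\gamma^{-1}cr$ satisfies $\Pi^2=\Pi$ and $M\Pi=\Pi M=\alpha\Pi$. Put $D=M-\alpha\Pi$. Then $D\Pi=\Pi D=0$, so
\begin{equation}\label{equation:split}
M^i=\alpha^i\Pi+D^i\qquad(i\ge1).
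\end{equation}

Right multiplication by $M(0)$ sends a row vector $(z_1,\dots,z_s)$ to $(z_1,z_1,z_2,\dots,z_{s-1})$. After $s-1$ such steps every entry equals $z_1$, which means that $M(0)^{s-1}=e_1\one$. Also $\alpha^{s-1}\Pi\equiv e_1\one$ modulo $X$. By \eqref{equation:split}, every entry of $D^{s-1}$ is therefore divisible by $X$. It follows that $D^{(s-1)(k+1)}=0$, and hence
\[
M^m=\alpha^m\Pi=c\rho,\qquad\text{where }\rho=\alpha^m\gamma^{-1}r .
\]
This proves (a) and (b). Finally,
\[
\rho Mc=\alpha^{m+1}\gamma^{-1}rc=\alpha^{m+1},
\]
which is congruent to $1+(m+1)X$ modulo $X^2$ by \eqref{equation:alpha}. This proves (c).

\section{Conclusion}\label{section:conclusion}
The upper bound for the gapped $k$-deck problem is now quasipolynomial, with the same leading exponent as in the classical problem. Any better classical construction transfers through Theorem \ref{theorem:main}. For gaps of at least a constant times $k^2\log k$, the problem is solved exactly.

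We have not determined the order of $G_s(k)$ for fixed $s$, and our results do not improve the bounds on $S(k)$. By Theorem \ref{theorem:main}, a superpolynomial lower bound on $G_s(k)$ for some fixed $s$ would give one on $S(k)$. It is also open where the transition in Remark \ref{remark:complete} lies between $s^{3/2}/\sqrt{\log s}$ and $s^2$.

\begin{thebibliography}{9}
\bibitem{Angal}
K.~Angal, R.~Ascoli, S.~X. He, X.~He, L.~Post, A.~O. Soe, and O.~Zhukova, ``Deck reconstruction for restricted word classes,'' \emph{arXiv:2610.41110}, 2026.

\bibitem{BP}
A.~Bloch and G.~P\'olya, ``On the roots of certain algebraic equations,'' \emph{Proceedings of the London Mathematical Society}, ser.~2, vol.~33, pp.~102--114, 1932.

\bibitem{BEK}
P.~Borwein, T.~Erd\'elyi, and G.~K\'os, ``Littlewood-type problems on $[0,1]$,'' \emph{Proceedings of the London Mathematical Society}, vol.~79, no.~1, pp.~22--46, 1999.

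\bibitem{DS}
M.~Dud\'ik and L.~J. Schulman, ``Reconstruction from subsequences,'' \emph{Journal of Combinatorial Theory, Series A}, vol.~103, no.~2, pp.~337--348, 2003.

\bibitem{Golm}
J.~Golm, M.~Nahvi, R.~Gabrys, and O.~Milenkovic, ``The gapped $k$-deck problem,'' \emph{arXiv:2201.12671}, 2022.

\bibitem{Kalashnik}
L.~O. Kalashnik, ``The reconstruction of a word from fragments,'' \emph{Numerical Mathematics and Computer Technology}, pp.~56--57, 1973.

\bibitem{KR}
I.~Krasikov and Y.~Roditty, ``On a reconstruction problem for sequences,'' \emph{Journal of Combinatorial Theory, Series A}, vol.~77, no.~2, pp.~344--348, 1997.

\bibitem{Lothaire}
M.~Lothaire, \emph{Combinatorics on Words}. Addison-Wesley, 1983.

\bibitem{Manvel}
B.~Manvel, A.~Meyerowitz, A.~Schwenk, K.~Smith, and P.~Stockmeyer, ``Reconstruction of sequences,'' \emph{Discrete Mathematics}, vol.~94, no.~3, pp.~209--219, 1991.
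\end{thebibliography}
\end{document}
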